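# Integer optimal control is second-order accurate: sharp bounds for grids, switching budgets and rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic theorem of mixed-integer optimal control says that integer controls on a grid of mesh $h$ attain the relaxed optimal value up to $O(h)$. We prove that the gap is $O(h^2)$ for every ODE system with $C^{1,1}$ data. We also prove that controls with $N$ switches approximate the whole relaxed reachable set within $O(N^{-2})$. For systems with convex velocity sets, piecewise constant controls approximate it within $O(h^2)$. Finally, existing support-preserving rounding algorithms have objective error $O(h^2)$ at every local minimizer of the relaxation. All these orders are optimal. We assume no commutativity, controllability or coercivity, and no regularity of optimal controls.

## 1. Introduction

### 1.1 Setting

Let $V$ be a compact metric space of *modes*, for example a finite set. Consider
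$$\dot x=f_{u(t)}(x),\qquad x(0)=x_0\in\mathbb R^n,\qquad u(t)\in V,\quad 0\le t\le T,$$
with solution $x_u$ and cost $J(u)=\varphi(x_u(T))$. We assume that $(x,v)\mapsto f_v(x)$ is continuous and that
$$|f_v|,\ \ \|Df_v\|,\ \ \operatorname{Lip}(Df_v),\ \ |\nabla\varphi|,\ \ \operatorname{Lip}(\nabla\varphi)\ \le L .$$
Time dependence and running costs of the same regularity are included by adding states. If trajectories stay in a compact set, local bounds suffice after a cutoff.

Let $\mathcal X$ be the uniform closure of the trajectories of step controls. By the chattering lemma [18], it contains the trajectories of all measurable and all relaxed controls. The relaxed reachable set and the relaxed optimal value are
$$\mathcal R=\{x(T):x\in\mathcal X\},\qquad J^*=\min_{\mathcal R}\varphi .$$
A *grid* is a partition $0=t_0<\dots<t_K=T$, and its *mesh* $h$ is the largest cell length. A *grid control* is $V$-valued and constant on each cell.

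### 1.2 Previous results

Sager, Bock and Diehl [12] proved that sum-up rounding approximates relaxed trajectories, and hence the optimal value, within $O(h)$. Later work sharpened the constants and added support constraints [6, 10]. The corresponding bounds under a budget of $N$ switches have order $1/N$ [13]. Rates for total variation penalization of chattering controls are known under controllability assumptions [3].

Manns [9] extended the rounding framework to multibang regularizers. He concluded that, when switching must be limited a priori, "a general theory is not at hand" and a gap to the relaxation has to be accepted.

Even for convex control sets, the accuracy of piecewise constant controls has been understood only in special cases. Veliov [16, 17] obtained orders above one under additional hypotheses. Pietrus and Veliov [11] treated bilinear systems with one input. Krastanov and Veliov [7] constructed second-order schemes for two noncommuting fields, and Ershov [4] gave further sufficient conditions for second order. The high-order schemes of Grüne and Kloeden [5] take iterated integrals of the control as input.

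To my knowledge, first order was the best general bound for the grid gap, the switching gap and the reachable set.

### 1.3 New results

In Theorem 1 and Corollary 2, $C$ depends only on $n,L,T$. In particular, it does not depend on the number of modes.

**Theorem 1.** Fix a grid of mesh $h$ and a trajectory $x\in\mathcal X$.

**(a)** There are grid controls $u_0,\dots,u_n$ and convex coefficients $\lambda_0,\dots,\lambda_n$ such that
$$\max_l\|x_{u_l}-x\|_\infty\le Ch,\qquad \Big|\sum_l\lambda_lx_{u_l}(T)-x(T)\Big|\le Ch^2 .$$

**(b)** There is a $V$-valued step control $u$ that switches only at grid points and at most $2n(n+1)$ other times, such that
$$\|x_u-x\|_\infty\le Ch,\qquad |x_u(T)-x(T)|\le Ch^2 .$$

**(c)** If $\{f_v(y):v\in V\}$ is convex for every $y$, then $u$ in (b) can be chosen to be a grid control.

**Corollary 2.**

1. *Integrality gap.* On every grid, $0\le\inf_{u\text{ grid control}}J(u)-J^*\le Ch^2$.
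2. *Switching budgets.* The endpoints of controls with at most $N\ge1$ switches form a set within Hausdorff distance $CN^{-2}$ of $\mathcal R$.
3. *Switching costs.* For $\kappa>0$, $\ \inf_u\big(J(u)+\kappa\cdot\#\text{switches}(u)\big)\le J^*+C\kappa^{2/3}$.
4. *Convex systems.* Under the hypothesis of (c), the endpoints of grid controls form a set within Hausdorff distance $Ch^2$ of $\mathcal R$.

By item 2, Lipschitz terminal costs and terminal constraints are matched simultaneously within $O(N^{-2})$. Item 4 covers all $C^{1,1}$ control-affine systems with a compact convex control set.

The last theorem concerns algorithms. Let $V=\{1,\dots,M\}$. A *relaxed control* is a measurable map $\alpha$ into the probability simplex, with dynamics $\dot x=\sum_v\alpha_vf_v(x)$. We identify modes with unit vectors.

As in [9], a grid control $\omega$ is a *$\theta$-rounding* of $\alpha$ if
$$\Big|\int_0^{t_k}(\omega_v-\alpha_v)\Big|\le\theta h\qquad\text{for all }k,v .$$
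It is *support-preserving* if it uses mode $v$ on a cell $I$ only when $\int_I\alpha_v>0$. A random rounding is *unbiased* if it uses $v$ on $I$ with probability $|I|^{-1}\int_I\alpha_v$.

**Theorem 3.** The following hold with $C=C(n,L,T,M,\theta)$.

**(a)** If $\alpha$ is an $L^1$-local minimizer of $J$ among relaxed controls, then every support-preserving $\theta$-rounding satisfies
$$|J(\omega)-J(\alpha)|\le Ch^2 .$$

**(b)** If $J(\alpha)\le J^*+\varepsilon$, then every unbiased random $\theta$-rounding satisfies
$$\mathbb E\,J(\omega)\le J^*+C(h^2+\varepsilon).$$

Part (a) applies to the sum-up rounding variant of [6, 10]. For (b), Lemma 7 gives an explicit algorithm with $\theta=2M$ that needs only the cell averages of $\alpha$. By Corollary 2(1) with the simplex as mode set, solving the relaxation on the same grid already gives $\varepsilon=O(h^2)$.

These results cover control-affine ODE problems with the regularizers of [9], including the Lotka–Volterra problem studied there. To see this, give mode $v$ the running cost $g_v$ that defines the regularizer. Then $J^*$ is the value of the regularized relaxation.

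### 1.4 Idea of the proof

When the vector fields do not commute, rounding creates a signed-area error of size $h^2$ in each cell. These errors can add up to order $h$.

We show that whenever their sum can be much larger than $h^2$, small changes in the *durations* of the modes produce a comparable area of the favourable sign (Proposition 6). By allowing somewhat larger changes, still of size $O(h)$, we gain enough area to pay for the rounding (Theorem 8). This controls the endpoint error in any one direction. Separation and a measure-splitting theorem then control all directions at once.

## 2. Rounding with control of signed area

Fix $z_1,\dots,z_\ell\in\mathbb R^D$, each with first coordinate $1$ and $|z_j|\le R$. Fix a real $D\times D$ matrix $S$ with $\|S\|\le1$. In this section, constants depend only on $D$ and $R$.

For $\xi\in\mathbb R^\ell$, let $\eta$ be the polygonal path through $\eta_0=0$ and the points $\eta_j=\sum_{k\le j}\xi_kz_k$. Put
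$$\|\xi\|_z=\max_j|\eta_j|,\qquad Q(\xi)=\int\eta\cdot S\,d\eta=\sum_j\xi_j\big(\eta_{j-1}+\tfrac12\xi_jz_j\big)\cdot Sz_j .$$
For Lipschitz paths $\eta,\tilde\eta$ starting at $0$, integration by parts gives
$$\Big|\int\eta\cdot S\,d\eta-\int\tilde\eta\cdot S\,d\tilde\eta\Big|\le2\big(\|\eta\|_\infty+\|\tilde\eta\|_\infty\big)\operatorname{length}(\eta-\tilde\eta).\tag{1}$$

### 2.1 A lower bound on $Q$ forces an upper bound

**Lemma 4.** Let $m_j\ge0$ and $d_j>0$, and suppose that the quadratic form
$$Q(\xi)+\sum_jm_j|\eta_j|^2+\sum_jd_j\xi_j^2\tag{2}$$
is positive definite. Put $\mu=1+\sum_jm_j$. Then there are $\rho_j\ge0$ with $\sum_j\rho_j^2/d_j\le C\mu$ such that, for all $\xi$,
$$|Q(\xi)|\le C\mu\|\xi\|_z^2+2\|\xi\|_z\sum_j\rho_j|\xi_j| .$$

The proof uses the matrix Prüfer angle of a Riccati equation. It is motivated by the Maslov index theory of second variations [1].

*Proof.* **Step 1: elimination.** Set $P_\ell=0$ and define symmetric matrices backwards by
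$$P_j^+=P_j+2m_jI,\quad q_j=(P_j^++S)z_j,\quad \chi_j=z_j\cdot q_j,\quad P_{j-1}=P_j^+-\frac{q_jq_j^{\mathsf T}}{\chi_j+2d_j}.$$
We must check that the denominators are positive. The $j$th summand of (2), plus $\frac12\eta_j\cdot P_j\eta_j$, equals
$$\tfrac12\eta_{j-1}\cdot P_j^+\eta_{j-1}+\xi_j\,\eta_{j-1}\cdot q_j+\tfrac12(\chi_j+2d_j)\xi_j^2 .$$
Suppose inductively that $\frac12\eta_j\cdot P_j\eta_j$ is the minimum, over $\xi_{j+1},\dots,\xi_\ell$, of the sum of the summands with index above $j$. Take $\xi_1=\dots=\xi_{j-1}=0$ and $\xi_j=1$. Positive definiteness gives $\chi_j+2d_j>0$. Minimizing the display over $\xi_j$ then continues the induction.

**Step 2: the resolvents have bounded variation.** Fix $j$ and join $P_j^+$ to $P_{j-1}$ by
$$P(s)=P_j^+-\frac{s\,q_jq_j^{\mathsf T}}{s\chi_j+2d_j},\qquad0\le s\le1 .$$
The denominator is positive at both ends, hence throughout. Direct computation gives
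$$g(s):=(P(s)+S)z_j=\frac{2d_j\,q_j}{s\chi_j+2d_j},\qquad P'=-\frac{gg^{\mathsf T}}{2d_j}.$$
The matrix $G(s)=(P(s)+\mathrm iI)^{-1}$ is complex symmetric and has norm at most $1$. Put
$$r(s)=G(s)g(s)=z_j+G(s)(S-\mathrm iI)z_j .\tag{3}$$
Since $G^*G=(I+P^2)^{-1}$, we have
$$G'=\frac{rr^{\mathsf T}}{2d_j},\qquad \frac{d}{ds}\operatorname{tr}\arctan P=\operatorname{tr}\big((I+P^2)^{-1}P'\big)=-\frac{|r|^2}{2d_j}.$$
The operator-norm length of this arc of $G$ is therefore
$$e_j:=\int_0^1\frac{|r|^2}{2d_j}\,ds=\operatorname{tr}\arctan P_j^+-\operatorname{tr}\arctan P_{j-1}.$$
Passing from $P_j$ to $P_j^+$ increases $\operatorname{tr}\arctan$ by at most $2Dm_j$, and moves the resolvent by at most $2m_j$. Telescoping gives
$$\sum_je_j\le2D\sum_jm_j+D\pi/2 .$$

Choose $s_j$ with $|r(s_j)|^2\le2d_je_j$. Set $G_j=G(s_j)$, $r_j=r(s_j)$ and $\rho_j=|r_j|$. Then
$$\sum_j\rho_j^2/d_j\le C\mu,\qquad \sum_{j<\ell}\|G_{j+1}-G_j\|\le C\mu .\tag{4}$$

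**Step 3: summation by parts.** Extend the dot product bilinearly to $\mathbb C^D$. Put $Z=(S-\mathrm iI)\eta$, so that $|Z|\le2\|\xi\|_z$. Then
$$Q(\xi)=\int\eta\cdot dZ+\mathrm i\int\eta\cdot d\eta=\eta_\ell\cdot Z_\ell+\tfrac{\mathrm i}2|\eta_\ell|^2-\int Z\cdot d\eta .$$
Parametrize the $j$th edge linearly by $t\in[0,1]$. By (3), $d\eta=-G_j\,dZ+\xi_jr_j\,dt$ on that edge. Since $G_j$ is symmetric,
$$-\int Z\cdot d\eta=\frac12\sum_j\big(Z_j\cdot G_jZ_j-Z_{j-1}\cdot G_jZ_{j-1}\big)-\sum_j\xi_j\,\frac{Z_{j-1}+Z_j}2\cdot r_j .$$
By summation by parts and (4), the first sum has modulus at most $C\mu\|\xi\|_z^2$. The second has modulus at most $2\|\xi\|_z\sum_j\rho_j|\xi_j|$. ∎

The next lemma supplies the multipliers. Its rank reduction is the usual argument for semidefinite completions of bounded treewidth; compare [8].

**Lemma 5.** Let $y_j>0$ and $h>0$, and put
$$\gamma=\max\{-Q(\delta):\ |\delta_j|\le y_j\text{ for all }j,\ \ \|\delta\|_z\le h\}.$$
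There are $m_j\ge0$ and $d_j>0$ that make (2) positive definite and satisfy
$$h^2\sum_jm_j+\sum_jd_jy_j^2\le(D+1)\gamma+h^2 .$$

*Proof.* Identify quadratic forms with symmetric matrices, and let $E_j$ be the form $|\eta_j|^2$. Consider the semidefinite program
$$\gamma^*=\max\{-\langle Q,X\rangle:\ X\succeq0,\ \ X_{jj}\le y_j^2,\ \ \langle E_j,X\rangle\le h^2\text{ for all }j\}.$$
Its feasible set is compact, and a small multiple of the identity is strictly feasible. Strong duality gives $m_j,d_j\ge0$ that make (2) positive semidefinite and satisfy $h^2\sum m_j+\sum d_jy_j^2=\gamma^*$. We may increase each $d_j$ slightly, so it suffices to prove $\gamma^*\le(D+1)\gamma$.

Write an optimal $X$ as the Gram matrix of vectors $\boldsymbol\xi_1,\dots,\boldsymbol\xi_\ell$. Regard $\boldsymbol\eta_j=\sum_{k\le j}z_k\otimes\boldsymbol\xi_k$ as a $D$-tuple of vectors. The objective and the constraints depend only on the Gram matrices of the $(D+1)$-tuples $(\boldsymbol\eta_{j-1},\boldsymbol\xi_j)$.

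We reproduce these Gram matrices with vectors $\tilde{\boldsymbol\xi}_j\in\mathbb R^{D+1}$. Suppose that $\tilde{\boldsymbol\eta}_{j-1}$ and $\boldsymbol\eta_{j-1}$ have the same Gram matrix. The resulting isometry between their spans extends to an isometry of $\operatorname{span}(\boldsymbol\eta_{j-1},\boldsymbol\xi_j)$ into $\mathbb R^{D+1}$. Let $\tilde{\boldsymbol\xi}_j$ be the image of $\boldsymbol\xi_j$. The isometry sends $\boldsymbol\eta_j$ to $\tilde{\boldsymbol\eta}_j$, so the induction continues.

Let $\delta^{(k)}_j$ be the $k$th coordinate of $\tilde{\boldsymbol\xi}_j$. Then
$$\sum_k(\delta_j^{(k)})^2\le y_j^2,\qquad\sum_k|\eta_j(\delta^{(k)})|^2\le h^2,\qquad-\sum_kQ(\delta^{(k)})=\gamma^* .$$
Each of the $D+1$ vectors $\delta^{(k)}$ is thus feasible in the definition of $\gamma$, which proves the claim. ∎

For $y\in\mathbb R^\ell$ with $y\ge0$ and $y\ne0$, define
$$\gamma_0(y)=\max\Big\{-Q(\delta):\ |\delta_j|\le y_j,\ \ \sum_j\delta_j=0,\ \ \|\delta\|_z\le h\Big\}\ \ge0 .$$

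**Proposition 6.** Let $\Lambda\ge1$. Let $\xi$ be a random vector with finitely many values, such that $\|\xi\|_z\le\Lambda h$ and $\mathbb E|\xi_j|\le2y_j$ for all $j$. Then
$$\mathbb E|Q(\xi)|\le C\Lambda^2\big(h^2+\gamma_0(y)\big).$$

*Proof.* Delete the indices with $y_j=0$, where $\xi_j=0$ almost surely. Put $\Gamma=h^2+\gamma_0(y)$.

Let $\delta$ be feasible in the definition of $\gamma$, and put $s=\sum\delta_j$. The $z_j$ have first coordinate $1$, so $|s|\le\min(h,\sum y_j)$. Put $\delta'=\delta-sy/\sum y_j$. The difference of the paths of $\delta$ and $\delta'$ has length at most $Rh$. Since $R\ge1$, the vector $\delta'/(1+R)$ is feasible for $\gamma_0(y)$. By (1), $|Q(\delta)-Q(\delta')|\le Ch^2$. Hence $\gamma\le C\Gamma$.

Lemma 5 now gives multipliers with $\mu\le C\Gamma/h^2$ and $\sum d_jy_j^2\le C\Gamma$. The numbers $\rho_j$ of Lemma 4 satisfy
$$\sum_j\rho_jy_j\le\Big(\sum_j\rho_j^2/d_j\Big)^{1/2}\Big(\sum_jd_jy_j^2\Big)^{1/2}\le C\Gamma/h .$$
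Take expectations in Lemma 4. ∎

### 2.2 The rounding theorem

The following lemma is the argument of Bárány and Grinberg [2], run with the mean-zero steps of dependent rounding [14]. It does not use the assumption on first coordinates.

**Lemma 7.** For $k=1,\dots,K$, let $0<h_k\le h$ and let $(p_{kj})_j$ be a probability vector. There are random indices $j(k)$ with $\mathbb P(j(k)=j)=p_{kj}$ such that, in every outcome and for every $l$,
$$\Big|\sum_{k\le l}h_k\Big(z_{j(k)}-\sum_jp_{kj}z_j\Big)\Big|\le2DRh .$$

*Proof.* Call a row of $(p_{kj})$ *fractional* if it is not a unit vector. In stage $l=1,\dots,K$, repeat the following move while more than $D$ of the first $l$ rows are fractional.

Choose $D+1$ such rows, and two positive entries $j,j'$ in each. The corresponding vectors $h_k(z_j-z_{j'})$ are linearly dependent. A dependence gives a direction in which mass can be shifted within these pairs without changing $\sum_{k\le l}h_k\sum_jp_{kj}z_j$. Move to one of the two ends of the segment on which all entries stay nonnegative, with probabilities that make the mean displacement zero.

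Each move creates a new zero entry, and zeros persist, so the process ends. Finally, round the remaining rows independently according to their entries.

Each entry is a martingale, which gives the required probabilities. The moves up to the end of stage $l$ preserve the $l$th partial sum. After that, at most $D$ of the first $l$ rows change. The contribution of each changes by at most $2Rh$ in total. ∎

**Theorem 8.** Let $\tau\in\mathbb R^\ell$ satisfy $\tau\ge0$ and $\sum\tau_j=T$. Let $c\in\mathbb R^\ell$ be arbitrary, and fix a grid of mesh $h$ on $[0,T]$. There is $\tau'\ge0$ with sum $T$, all of whose partial sums are grid points, such that $\xi=\tau'-\tau$ satisfies
$$\|\xi\|_z\le Ch,\qquad c\cdot\xi+Q(\xi)\le Ch^2 .$$

*Proof.* **Step 1: gain area.** Let $\Lambda\ge1$ be a constant to be chosen, and put $s=\Lambda/(\Lambda+1)$. Let $\xi^0$ minimize $Q(\xi)+(1+s)\,c\cdot\xi$ over the nonempty compact set
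$$\mathcal C=\Big\{\xi:\ \tau+\xi\ge0,\ \ \sum_j\xi_j=0,\ \ \|\xi\|_z\le\Lambda h\Big\}.$$
Put $y=\tau+\xi^0$, and let $\delta$ attain $\gamma_0(y)$.

Both vectors $s(\xi^0\pm\delta)$ lie in $\mathcal C$. Indeed, they have sum zero and norm at most $s(\Lambda+1)h=\Lambda h$, and
$$\tau+s(\xi^0\pm\delta)=(1-s)\tau+s(y\pm\delta)\ge0 .$$
Averaging their objective values and using minimality gives
$$s^2\big(Q(\xi^0)-\gamma_0(y)\big)+s(1+s)\,c\cdot\xi^0\ \ge\ Q(\xi^0)+(1+s)\,c\cdot\xi^0 .$$
Therefore
$$c\cdot\xi^0+Q(\xi^0)\le-\frac{s^2}{1-s^2}\,\gamma_0(y)\le-\frac\Lambda3\,\gamma_0(y).\tag{5}$$

**Step 2: round.** Lay intervals of lengths $y_1,\dots,y_\ell$ consecutively in $[0,T]$. Let $h_k$ be the length of cell $k$, and let $p_{kj}$ be the fraction of that cell covered by interval $j$. Apply Lemma 7 and put
$$\tau_j'=\sum_{k:\,j(k)=j}h_k,\qquad\zeta=\tau'-y .$$
The sequence $j(k)$ is nondecreasing, so the partial sums of $\tau'$ are grid points. Also $\mathbb E\zeta=0$ and $\mathbb E|\zeta_j|\le2y_j$.

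Suppose that interval $j$ ends in cell $l$. Earlier cells involve only indices at most $j$, and later cells only indices above $j$. Thus $\eta_j(\zeta)$ differs from the $(l-1)$th partial sum in Lemma 7 by at most $2Rh$. Hence $\|\zeta\|_z\le(2D+2)Rh$. Proposition 6 gives
$$\mathbb E\,Q(\zeta)\le C_1\big(h^2+\gamma_0(y)\big),$$
where $C_1$ does not depend on the constant $\Lambda$ of Step 1.

Choose $\Lambda=\max(1,3C_1)$. Since $\xi=\xi^0+\zeta$ and $\mathbb E\zeta=0$, inequality (5) yields
$$\mathbb E\big[c\cdot\xi+Q(\xi)\big]=c\cdot\xi^0+Q(\xi^0)+\mathbb E\,Q(\zeta)\le C_1h^2 .$$
Some outcome satisfies this bound, and every outcome satisfies $\|\xi\|_z\le Ch$. ∎

## 3. Expansion of the endpoint map

Fix a finite list of modes. In Sections 3 and 4, constants depend only on $n,L,T$.

A *weight* is a bounded measurable $\beta=(\beta_v)\ge0$ with $\int_0^T\sum_v\beta_v=T$. Let $x_\beta$ solve $\dot x=\sum_v\beta_vf_v(x)$ with $x(0)=x_0$. We do not require $\sum_v\beta_v=1$ pointwise, so weights can express changes of duration.

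Fix a relaxed control $\alpha$. Let $\Phi$ solve $\dot\Phi=\sum_v\alpha_vDf_v(x_\alpha)\Phi$ with $\Phi(0)=I$. Define
$$a_v=\Phi^{-1}f_v(x_\alpha),\qquad b_v=\Phi^{-1}Df_v(x_\alpha)\Phi,\qquad z_v(t)=(1,a_v(t),b_v(t))\in\mathbb R^D,$$
where $D=1+n+n^2$. The functions $z_v$ are uniformly bounded and uniformly Lipschitz.

For bounded $w=(w_v)$, put
$$\eta_w(t)=\int_0^t\sum_vw_vz_v=:\big(s_w(t),A_w(t),B_w(t)\big),\qquad\|w\|_z=\|\eta_w\|_\infty,$$
$$\Psi(w)=\int_0^T\big(\dot A_w+\dot B_wA_w\big)\,dt .$$

**Lemma 9.** For every weight $\beta$, with $w=\beta-\alpha$,
$$\|x_\beta-x_\alpha\|_\infty\le C\|w\|_z,\qquad x_\beta(T)-x_\alpha(T)=\Phi(T)\Psi(w)+O(\|w\|_z^2).$$

*Proof.* Put $e=\Phi^{-1}(x_\beta-x_\alpha)$. Taylor's formula gives
$$\dot e=\dot A_w+\dot B_we+r,\qquad|r|\le C\Big(\sum_v\beta_v\Big)\min(|e|,|e|^2).$$
We have $\int\sum_v\beta_v=T$ and $\int|\dot B_w|\le C$. Gronwall's inequality therefore gives $\|e\|_\infty\le C\|w\|_z$, and hence $\int|r|\le C\|w\|_z^2$.

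The function $e_1=e-A_w$ starts at $0$ and satisfies $\int|\dot e_1|\le C\|w\|_z$. Integration by parts gives $\int\dot B_we_1=O(\|w\|_z^2)$. Thus $e(T)=\Psi(w)+O(\|w\|_z^2)$. ∎

For $p\in\mathbb R^n$ with $|p|\le1$, define $S(s,a,b)=(0,b^{\mathsf T}p,0)$. Then $\|S\|\le1$ and
$$p\cdot\Psi(w)=p\cdot A_w(T)+\mathcal Q(w),\qquad\mathcal Q(w):=\int\eta_w\cdot S\,d\eta_w .\tag{6}$$

## 4. Proof of Theorem 1 and Corollary 2

Approximate $x$ uniformly within $h^2$ by the trajectory of a step control $\alpha$. It suffices to treat $x=x_\alpha$. We use only the finitely many modes of $\alpha$.

**Part (a).** Subdivide the constancy intervals of $\alpha$ into pieces $I_1,\dots,I_\ell$, with lengths $\tau_j\in(0,h]$ and modes $v_j$. Let $z_j=(1,a_j,b_j)$ be the value of $z_{v_j}$ at the left end of $I_j$.

On $I_j$, the function $f_{v_j}(x_\alpha(t))$ solves the same linear equation as $\Phi$. Hence $a_{v_j}(t)=a_j$ throughout $I_j$.

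Fix a unit vector $p$. Apply Theorem 8 with $S$ as in (6) and $c_j=p\cdot a_j$. Let $\beta$ give weight $\tau'_j/\tau_j$ to mode $v_j$ on $I_j$, and weight zero to the other modes. Put $w=\beta-\alpha$. Then $p\cdot A_w(T)=c\cdot\xi$ exactly.

Traverse the $j$th edge of the polygonal path of $\xi$ linearly during $I_j$. The difference between this path and $\eta_w$ has length at most $Ch\sum|\xi_j|\le Ch$, because $\sum|\xi_j|\le2T$. By (1) and (6),
$$\|w\|_z\le Ch,\qquad p\cdot\Psi(w)\le Ch^2 .\tag{7}$$

Let $u$ run the modes $v_1,\dots,v_\ell$ for the durations $\tau'_1,\dots,\tau'_\ell$. This is a grid control. The map $\sigma(t)=\int_0^t\sum_v\beta_v=t+s_w(t)$ is nondecreasing, maps onto $[0,T]$, and satisfies $|\sigma(t)-t|\le Ch$. We have $x_u\circ\sigma=x_\beta$, so $x_u(T)=x_\beta(T)$. Moreover,
$$\int_0^{\sigma(t)}z_{u(r)}(r)\,dr=\int_0^t\sum_v\beta_v(r)\,z_v(\sigma(r))\,dr=\int_0^t\sum_v\beta_vz_v+O(h).$$
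Together with (7), this gives $\|u-\alpha\|_z\le C_0h$, with $C_0$ independent of $p$.

Let $Y$ be the finite set of vectors $\Phi(T)^{-1}(x_u(T)-x(T))$, where $u$ ranges over the grid controls with $\|u-\alpha\|_z\le C_0h$. By (7) and Lemma 9,
$$\min_{y\in Y}p\cdot y\le Ch^2\qquad\text{for every unit vector }p .$$
Let $\bar y$ be the point of $\operatorname{conv}Y$ nearest to $0$. If $\bar y\ne0$, take $p=\bar y/|\bar y|$. Then $p\cdot y\ge|\bar y|$ on $Y$, so $|\bar y|\le Ch^2$.

By Carathéodory's theorem, $\bar y$ is a convex combination of $n+1$ points of $Y$. The corresponding controls satisfy $\|u_l-\alpha\|_z\le C_0h$, and Lemma 9 gives the uniform bound in (a).

**Part (b).** We use the following theorem of Stromquist and Woodall [15].

> Given $k$ nonatomic probability measures on an interval and $\lambda\in[0,1]$, there is a union of at most $k$ intervals that has measure $\lambda$ for each of them.

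Let $u,u'$ be step controls with $\|u-\alpha\|_z,\ \|u'-\alpha\|_z\le\Delta$, and let $\lambda\in[0,1]$. Let $\psi,\psi'$ be the bounded integrands that define $\Psi(u-\alpha)$ and $\Psi(u'-\alpha)$.

Apply the theorem to $n+1$ normalized measures: Lebesgue measure, and the measures whose densities are the components of $\psi-\psi'$ plus a large constant. We obtain a union $E$ of at most $n+1$ intervals with
$$\int_E(\psi-\psi')=\lambda\int_0^T(\psi-\psi').$$
Let $u''$ equal $u$ on $E$ and $u'$ elsewhere. This introduces at most $2(n+1)$ new switching times.

On each of the at most $2n+3$ resulting intervals, $\eta_{u''-\alpha}$ differs from $\eta_{u-\alpha}$ or from $\eta_{u'-\alpha}$ by a constant. Hence $\|u''-\alpha\|_z\le C\Delta$, and these constants are $O(\Delta)$. Such a shift changes $\int\dot BA$ over the interval by an increment of $B$ times $O(\Delta)$, which is $O(\Delta^2)$. Consequently,
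$$\Psi(u''-\alpha)=\int_E\psi+\int_{E^c}\psi'+O(\Delta^2)=\lambda\Psi(u-\alpha)+(1-\lambda)\Psi(u'-\alpha)+O(\Delta^2).$$

Apply this construction $n$ times to combine the controls from (a). The resulting control $u$ has at most $2n(n+1)$ switches off the grid, and
$$\|u-\alpha\|_z\le Ch,\qquad\Psi(u-\alpha)=\sum_l\lambda_l\Psi(u_l-\alpha)+O(h^2).$$
By (a) and Lemma 9, the last expression is $O(h^2)$. Another application of Lemma 9 proves (b).

**Part (c).** Take $u$ from (b). Let $I$ be a cell with a switch in its interior, and let $y$ be the value of $x_u$ at its left end. By convexity, there is a mode $v\in V$ with
$$f_v(y)=|I|^{-1}\int_If_{u(t)}(y)\,dt .$$
Starting from $y$, the controls $u$ and $v$ give states that differ by $O(h)$ within $I$ and by $O(h^2)$ at its right end.

Make this replacement on each of the at most $2n(n+1)$ such cells. Each local error is amplified by at most $e^{LT}$, so both bounds of (b) persist. ∎

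**Proof of Corollary 2.** For item 1, apply (a) to an optimal $x\in\mathcal X$. Taylor's formula gives $\sum_l\lambda_lJ(u_l)\le J^*+Ch^2$, so some $u_l$ satisfies the bound.

For item 2 with $N\ge4n(n+1)$, apply (b) to the uniform grid with $\lfloor N/2\rfloor$ cells. For smaller $N$, use $\operatorname{diam}\mathcal R\le2LT$.

For item 3, apply item 1 to the uniform grid with $\lceil\kappa^{-1/3}\rceil$ cells. Item 4 follows from (c). ∎

## 5. Proof of Theorem 3

Constants may now also depend on $M$ and $\theta$. Use Section 3 with the given $\alpha$ and with $p=\Phi(T)^{\mathsf T}\nabla\varphi(x_\alpha(T))$. After dividing $\varphi$ by a constant, we may assume $|p|\le1$. By Lemma 9 and (6), every weight $\alpha+w$ satisfies
$$J(\alpha+w)-J(\alpha)=p\cdot A_w(T)+\mathcal Q(w)+O(\|w\|_z^2).\tag{8}$$
Call $w$ *balanced* if $\int_0^T\sum_vw_v=0$. We need a continuous form of Proposition 6.

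**Lemma 10.** Let $\nu=(\nu_v)\ge0$ be bounded and nonzero, and let $\Gamma\ge0$ and $\Lambda\ge1$. Suppose that $\mathcal Q(w')\ge-\Gamma$ for every balanced $w'$ with $|w'_v|\le\nu_v$ and $\|w'\|_z\le2h$. Let $w$ be a random bounded function with finitely many outcomes, such that $\|w\|_z\le\Lambda h$ and $\mathbb E|w_v|\le2\nu_v$. Then
$$\mathbb E|\mathcal Q(w)|\le C\Lambda^2(h^2+\Gamma).$$

*Proof.* Cut $[0,T]$ into $k$ equal intervals $I_l$, and order the pairs $j=(l,v)$ lexicographically. Let $z_j$ be the value of $z_v$ at the left end of $I_l$. Put $y_j=\int_{I_l}\nu_v$ and $\hat w_j=\int_{I_l}w_v$.

During $I_l$, traverse the corresponding $M$ edges of the polygonal path of $\hat w$, spending equal time on each. This path and $\eta_w$ have Lipschitz constants independent of $k$, and their uniform distance is $O(1/k)$. Integration by parts then shows that, as $k\to\infty$,
$$\|\hat w\|_z\to\|w\|_z,\qquad Q(\hat w)\to\mathcal Q(w),$$
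uniformly on bounded subsets of $L^\infty$.

Every $\delta$ with $|\delta_j|\le y_j$ equals $\widehat{w'}$, where $w'_v=\nu_v\delta_j/y_j$ on $I_l$ and $0/0=0$. This $w'$ satisfies $|w'_v|\le\nu_v$, and it is balanced if $\sum\delta_j=0$. Hence $\gamma_0(y)\le\Gamma+o(1)$. Apply Proposition 6 to $\hat w$, with $2\Lambda$ in place of $\Lambda$, and let $k\to\infty$. ∎

Let $\omega$ be a support-preserving $\theta$-rounding. Define a weight $\beta$ as follows. If $\omega$ uses mode $v$ on the cell $I$, set
$$\beta_v=\frac{|I|\,\alpha_v}{\int_I\alpha_v}\quad\text{on }I,$$
and set the other components to zero there.

On this cell, both $\beta$ and $\omega$ follow the flow of $f_v$ for total time $|I|$. Hence $J(\beta)=J(\omega)$. The function $w=\beta-\alpha$ is balanced, and $|\int_0^tw_v|\le(\theta+1)h$ for all $t$ and $v$. Since the $z_v$ are Lipschitz, integration by parts gives $\|w\|_z\le Ch$. By (8),
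$$J(\omega)-J(\alpha)=p\cdot A_w(T)+\mathcal Q(w)+O(h^2).\tag{9}$$

We also use time changes. Let $\beta'$ be a weight with $\sum_v\beta'_v\ge\frac12$, and put $\sigma(t)=\int_0^t\sum_v\beta'_v$. Then $(\beta'/\sum_v\beta'_v)\circ\sigma^{-1}$ is a relaxed control with the same endpoint as $\beta'$.

**Part (a).** Put $\nu=\alpha+\beta$. Each $\nu_v$ is at most a finite multiple of $\alpha_v$. So if $w'$ is balanced and $|w'_v|\le\nu_v$, then $\alpha+sw'$ is a weight for all small $|s|$.

The associated relaxed controls tend to $\alpha$ in $L^1$ as $s\to0$. Indeed, the time changes are uniformly bi-Lipschitz and tend to the identity, and continuous functions are dense in $L^1$. Local minimality and (8) therefore give
$$p\cdot A_{w'}(T)=0,\qquad\mathcal Q(w')\ge-C\|w'\|_z^2 .$$
In particular, $p\cdot A_w(T)=0$. Lemma 10, applied to the deterministic $w$ with $\Gamma=Ch^2$, gives $|\mathcal Q(w)|\le Ch^2$. Now use (9).

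**Part (b).** An unbiased rounding is almost surely support-preserving, and $\mathbb E\beta=\alpha$. Hence $\mathbb EA_w(T)=0$ and $\mathbb E|w_v|\le2\alpha_v$.

Let $w'$ be balanced with $|w'_v|\le\alpha_v$. The weights $\alpha\pm w'/2$ are time changes of relaxed controls, so their costs are at least $J^*\ge J(\alpha)-\varepsilon$. Averaging (8) over the two signs gives
$$\mathcal Q(w')\ge-4\varepsilon-C\|w'\|_z^2 .$$
Lemma 10 with $\nu=\alpha$ gives $\mathbb E|\mathcal Q(w)|\le C(h^2+\varepsilon)$. Take expectations in (9). ∎

Lemma 7, applied to the unit vectors of $\mathbb R^M$ and the cell averages of $\alpha$, produces an unbiased $2M$-rounding.

## 6. Sharpness and scope

**The exponents are optimal.** Take $\dot x_1=u\in\{\pm1\}$, $\dot x_2=x_1^2$, $x(0)=0$ and $\varphi=x_2$. Then $J^*=0$. An interval of length $l$ on which $u$ is constant contributes at least $l^3/12$ to the cost. So every control with at most $N$ switches satisfies
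$$J(u)\ge\frac{T^3}{12(N+1)^2},\qquad\|x_1\|_\infty\ge\frac{T}{2(N+1)} .$$
Thus the orders $h^2$, $N^{-2}$ and $\kappa^{2/3}$ cannot be improved, and neither can the order $h$ for whole trajectories.

For convex systems, take $u\in[-1,1]$ and the cost $\int_0^T(t-T/2)\,u\,dt$. On a uniform grid with an odd number of cells, the gap is exactly $h^2/4$.

**The hypotheses are needed.** For $\dot x=u\in\{0,1\}$ with $x(0)=0$, controls on a uniform grid reach only multiples of $h$. Hence some off-grid switch is needed in Theorem 1(b), and convexity cannot be dropped from Theorem 1(c). Taking $\varphi(x)=|x-T/2|$ and an odd number of cells shows that a merely Lipschitz $\varphi$ does not suffice in Corollary 2(1).

In the same system with $\varphi(x)=x$, switching on for a single cell is a $1$-rounding of the optimum and has gap $h$. So Theorem 3(a) needs its support condition.

Finally, let $0<a<1$ and consider the cost $\int_0^Th^{1+a}\sin(2\pi t/h)\,u\,dt$ with $u\in\{\pm1\}$. The data are bounded in $C^{1,a}$ uniformly for $h\le1$. The gap on the uniform grid of mesh $h$ is $(2T/\pi)h^{1+a}$. So the $C^{1,1}$ bounds cannot be replaced by $C^{1,a}$ bounds.

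**Scope.** The theorems concern controls of one variable and finite-dimensional states. They do not cover the spatially distributed controls that are also considered in [9]. For state constraints imposed along the whole trajectory, they guarantee only a violation of $O(h)$. The first example, with the constraint $x_1=0$, shows that this is unavoidable.
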